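\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathcal{M}_n}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\hpen}{\widehat{\mathrm{pen}}}

\begin{document}
\title[Adaptive estimation for L\'evy processes: a short proof]{A short proof of the oracle inequality in adaptive estimation for pure jump L\'evy processes.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Comte and Genon-Catalot proved an oracle inequality for a penalized estimator of the L\'evy density of a pure jump L\'evy process observed with a fixed sampling step. We give a short and elementary proof of their theorem, for the same estimator and the same data-driven penalty. The estimation error is reduced to a single empirical mean in a Hilbert space, whose norm is controlled by a direct induction on the observations. Talagrand's inequality is not used. Two assumptions of the original theorem turn out to be unnecessary, the leading constants are explicit, and the remainder $\ln^2(n)/n$ becomes $1/n$.
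\end{abstract}
\maketitle

\noindent {\sc Keywords.} Adaptive Estimation; Deconvolution; L\'evy process; Oracle Inequality.

\section{Introduction}

The jumps of a L\'evy process are described by its L\'evy measure (see Sato (1999)). When the process is recorded only at the times $\Delta,2\Delta,\dots,n\Delta$, with $\Delta$ fixed, the jumps are not seen, and this measure has to be recovered from the law of the increments. This is a deconvolution problem in which the denominator must be estimated from the same data as the numerator. Neumann and Reiss (2009) obtain rates of convergence for it, and Nickl and Reiss (2012) a Donsker theorem. Comte and Genon-Catalot (2010), hereafter CGC, estimate $g(x)=xN(x)$, where $N$ is the L\'evy density, by spectral cut-off, and choose the cut-off by penalization in the manner of Barron {\it et al.}~(1999). Their main result (Theorem 4.2; we use the numbering of the 2008 preprint) says that this choice balances the squared bias and the variance bound, up to a constant factor.

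Later work has considered other procedures. Kappus (2014) estimates linear functionals of the L\'evy measure adaptively, without prior knowledge of the decay of the characteristic function. Her argument uses sample splitting and Talagrand's inequality, and loses a logarithmic factor. Duval and Kappus (2018) analyse a different cut-off rule for deconvolution and decompounding by means of Hoeffding's inequality, again with a logarithmic loss. Neither result gives the theorem of CGC, whose leading term has no such loss.

In this paper, we prove that theorem by elementary means. The original proof expands the contrast into two empirical processes and four remainders, truncates the increments, applies Talagrand's inequality twice, and then passes from a theoretical penalty to the estimated one. We replace this by three steps. A pathwise inequality deals with the selection rule for any penalty, random or not. An exact identity then writes the error, at each frequency where the denominator is well estimated, as a bounded multiple of one centered empirical mean. Finally, a short induction bounds the deviations of the $\LL^2$-norm of this mean. Beyond basic Fourier analysis, the only outside tool is Hoeffding's inequality for real variables.

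These steps have antecedents. The pathwise inequality is modelled on Lemma 2.1 of Comte and Johannes (2012), which concerns a Lepski-type rule. The empirical mean is the usual linearization of the estimator, as in Nickl and Reiss (2012). The fact that $z\,\PP(L_\Delta\in dz)$ is a convolution with $g$ is already used by CGC. Our deviation bound is a crude Hilbert space form of the Fuk--Nagaev inequality of Einmahl and Li (2008), who derive theirs from Klein and Rio (2005). We claim no novelty for a bound of this type. Its proof below combines the truncation of Fuk and Nagaev (1971) with an exponential supermartingale argument in the spirit of Pinelis (1994).

Section 2 lists the assumptions and Section 3 gives examples. In Section 4, we define the estimator and state the risk bound (Theorem \ref{main}). Section 5 contains the proofs. The deviation bound is stated and proved in the Appendix.

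\section{Framework and assumptions.}

Let $(L_t)$ be a L\'evy process whose increments $Z_j=L_{j\Delta}-L_{(j-1)\Delta}$, $j=1,\dots,n$, have characteristic function
$$\psi(u)=\exp\Big(\Delta\int_\R(e^{iux}-1)N(x)dx\Big).$$
We write $Z$ for a generic increment and set $g(x)=xN(x)$. The assumptions keep the labels they have in CGC.
\begin{itemize}
\item[(H1)] $\|g\|_1:=\int|g(x)|dx<\infty$.
\item[(H2)] $\int|x|^7|g(x)|dx<\infty$. (This is (H2)(8) in CGC.)
\item[(H3)] $g\in\LL^2(\R)$.
\item[(H4)] There are $c_\psi,C_\psi>0$ and $\beta\ge0$ such that, with $b=\beta\Delta$,
$$c_\psi(1+u^2)^{-b/2}\le|\psi(u)|\le C_\psi(1+u^2)^{-b/2},\qquad u\in\R.$$
\end{itemize}
The cut-off is chosen in $\M=\{1,\dots,m_n\}$, where
\begin{itemize}
\item[(H7)] $m_n\le n$ and $m_n^{2b}\le C_0n^{1-\varepsilon}$, for some fixed $C_0>0$ and $\varepsilon\in(0,1)$.
\end{itemize}
Under (H1)--(H2), $\psi$ is eight times differentiable, so that $\E Z^8<\infty$. With $g^*(u)=\int e^{iux}g(x)dx$, one differentiation gives
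\begin{equation}\label{basic}
\E(Ze^{iuZ})=\Delta\, g^*(u)\psi(u).
\end{equation}
CGC also require (H5), namely $\int|g^*(u)|^2(1+u^2)^adu<\infty$ for some $a>0$, and (H6), namely $\int x^2g^2(x)dx<\infty$. We assume neither.

\section{Examples.}

\subsection{The L\'evy gamma process.}
Here $g(x)=\beta e^{-\alpha x}\ind_{x>0}$ and $|\psi(u)|=(1+u^2/\alpha^2)^{-\beta\Delta/2}$, so (H1)--(H4) hold.

\subsection{Compound Poisson processes.}
If $c=\int N<\infty$, then $e^{-2c\Delta}\le|\psi|\le1$. Thus (H4) holds with $\beta=0$, and $m_n=n$ is allowed. Take for instance
$$g=\sum_{j\ge1}2^jj^{-2}\,\ind_{[j,\,j+h_j]},\qquad h_j=j^24^{-j}.$$
The $j$-th term has integral $2^{-j}$ and squared norm $j^{-2}$, so (H1)--(H3) hold and (H6) fails. Also $\|g(\cdot+h_j)-g\|^2\ge j^{-2}$, whereas (H5) would bound this quantity by a constant times a positive power of $h_j$. This model is therefore covered by Theorem \ref{main}, though it satisfies neither (H5) nor (H6).

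\section{Statistical strategy}

\subsection{Notations}
The norm of $\LL^2(\R)$ is $\|\cdot\|$, and Plancherel's formula reads $\|f^*\|^2=2\pi\|f\|^2$. For an integer $m\ge1$, let
$$I_m=[-\pi m,\pi m],\qquad \|f\|_m^2=\int_{I_m}|f(u)|^2du,\qquad \Phi(m)=\int_{I_m}\frac{du}{|\psi(u)|^2}.$$
Let $S_m$ be the space of real square integrable functions whose Fourier transform vanishes outside $I_m$. The orthogonal projection $g_m$ of $g$ on $S_m$ is given by $g_m^*=g^*\ind_{I_m}$.

\subsection{Estimation strategy}
Set
$$\hat\psi(u)=\frac1n\sum_{j=1}^ne^{iuZ_j},\qquad \hat\theta(u)=\frac1n\sum_{j=1}^nZ_je^{iuZ_j},\qquad \frac1{\tilde\psi(u)}=\frac{\ind_{\{|\hat\psi(u)|>\kappa_\psi n^{-1/2}\}}}{\hat\psi(u)},$$
where $\kappa_\psi>0$ is fixed. This thresholding goes back to Neumann (1997). In view of (\ref{basic}), define $\hat g_m\in S_m$ by
$$\hat g_m^*=\hat G\,\ind_{I_m},\qquad \hat G=\frac{\hat\theta}{\Delta\tilde\psi}.$$
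This is the estimator of CGC. Indeed, for $t\in S_m$, their contrast is
$$\gamma_n(t)=\|t\|^2-\frac1\pi\int\hat G(u)t^*(-u)du=\|t-\hat g_m\|^2-\|\hat g_m\|^2,$$
which is minimal at $\hat g_m$, with value $-\|\hat g_m\|^2$.

\subsection{Study of the adaptive estimator}
Let
$$\sigma^2=1+\frac{\E Z^2}{\Delta^2},\qquad \hat\sigma^2=1+\frac1{n\Delta^2}\sum_{j=1}^nZ_j^2,\qquad V(m)=\frac{\sigma^2\Phi(m)}n.$$
The data-driven penalty and the selected cut-off of CGC are
$$\hpen(m)=\frac{\kappa\hat\sigma^2}n\int_{I_m}\frac{du}{|\tilde\psi(u)|^2},\qquad \hat m=\arg\min_{m\in\M}\big\{-\|\hat g_m\|^2+\hpen(m)\big\},$$
where $\kappa$ is a numerical constant and ties are broken in any measurable way.

\begin{thm}\label{main}
Assume {\rm (H1)--(H4)} and {\rm (H7)}, and let $\kappa\ge46$. Then, for all $n\ge1$,
$$\E\|\hat g_{\hat m}-g\|^2\le\min_{m\in\M}\big(2\|g-g_m\|^2+10\kappa V(m)\big)+\frac Kn.$$
The constant $K$ depends only on $\Delta$, $\beta$, $c_\psi$, $C_\psi$, $C_0$, $\varepsilon$, $\kappa$, $\kappa_\psi$ and on upper bounds for $\|g\|_1$, $\|g\|$ and $\E Z^8$.
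\end{thm}

CGC express their bound through the theoretical penalty
$$\pen(m)=\kappa_0\Big(1+\frac{\E Z^2}\Delta\Big)\frac{\Phi(m)}{n\Delta}.$$
Since $V(m)\le\max(1,\Delta)\,\pen(m)/\kappa_0$, Theorem \ref{main} gives
$$\E\|\hat g_{\hat m}-g\|^2\le C\min_{m\in\M}\big(\|g-g_m\|^2+\pen(m)\big)+\frac Kn,$$
with $C=\max\{2,10\kappa\max(1,\Delta)/\kappa_0\}$. This is their Theorem 4.2, without (H5)--(H6) and with $1/n$ in place of $\ln^2(n)/n$. The factor $\max(1,\Delta)$ comes only from the different normalizations of $\pen$ and $\hpen$. As in CGC, the range $m_n$ allowed by (H7) depends on $\beta$.

\section{Proofs}

From now on, $K$ denotes a positive constant that may change from line to line and depends only on the quantities listed in Theorem \ref{main}. Let $w_k=\sup_{I_k}|\psi|^{-2}$. By (H4), $w_k\le Kk^{2b}$ and $\Phi(k)\ge C_\psi^{-2}\int_{I_k}|u|^{2b}du\ge k^{2b+1}/K$. Together with (H7), this gives
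\begin{equation}\label{weights}
w_k\le K\frac{\Phi(k)}k,\qquad \Phi(k)\le Kk^{2b+1},\qquad w_{m_n}\le Kn^{1-\varepsilon}.
\end{equation}

\subsection{Proof of Theorem \ref{main}.}
Write $e_k=\|\hat g_k-g_k\|^2$, and introduce
$$X_j(u)=\Big(\frac{Z_j}\Delta-g^*(u)\Big)\frac{e^{iuZ_j}}{\psi(u)},\qquad \bar X=\frac1n\sum_{j=1}^nX_j.$$
The random functions $X_j$ are i.i.d., and they are centered by (\ref{basic}). The first of our three propositions involves no probability.

\begin{prop}\label{select}
Let $p:\M\to[0,\infty)$, let $\ell$ minimize $-\|\hat g_k\|^2+p(k)$ over $k\in\M$, and let $R=\max_{k\in\M}(e_k-p(k)/4)_+$. Then, for every $m\in\M$,
$$\|\hat g_\ell-g\|^2\le2\|g-g_m\|^2+\frac52\,p(m)+2R.$$
\end{prop}

The second removes the estimated denominator from both the error and the penalty.

\begin{prop}\label{denom}
There is a random variable $\rho\ge0$ with $\E\rho\le K/n$ such that, for all $k\in\M$,
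\begin{gather}
e_k\le\frac2\pi\|\bar X\|_k^2+\rho,\label{err}\\
\frac29\,\kappa V(k)-\rho\le\hpen(k)\le4\kappa\frac{\hat\sigma^2\Phi(k)}n+\rho.\label{penbound}
\end{gather}
\end{prop}

The third controls $\bar X$.

\begin{prop}\label{conc}
We have $\sum_{k\in\M}\E\big(\|\bar X\|_k^2-4V(k)\big)_+\le K/n$.
\end{prop}

Apply Proposition \ref{select} with $p=\hpen$. As $\kappa\ge46$, we have $\kappa/18\ge8/\pi$. So (\ref{err}) and the lower bound in (\ref{penbound}) yield
$$e_k-\frac14\hpen(k)\le\frac2\pi\big(\|\bar X\|_k^2-4V(k)\big)+\frac54\rho.$$
Hence $\E R\le K/n$, by Proposition \ref{conc}. The upper bound in (\ref{penbound}) gives $\E\,\hpen(m)\le4\kappa V(m)+K/n$. Taking expectations in Proposition \ref{select} proves the theorem. $\Box$

\subsection{Proof of Proposition \ref{select}.}
For $k\le k'$, $\hat g_k$ is the orthogonal projection of $\hat g_{k'}$ on $S_k$, so that $\|\hat g_{k'}-\hat g_k\|^2=\|\hat g_{k'}\|^2-\|\hat g_k\|^2$.

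If $\ell\le m$, the definition of $\ell$ gives $\|\hat g_m-\hat g_\ell\|^2\le p(m)-p(\ell)\le p(m)$. Therefore
$$\|\hat g_\ell-g_m\|^2\le2p(m)+2e_m\le\frac52\,p(m)+2R.$$
We conclude by $\|\hat g_\ell-g\|^2=\|g-g_m\|^2+\|\hat g_\ell-g_m\|^2$.

If $\ell>m$, the definition of $\ell$ and the bound $|\hat G|^2\le2|g^*|^2+2|\hat G-g^*|^2$ give
$$p(\ell)-p(m)\le\frac1{2\pi}\int_{I_\ell\setminus I_m}|\hat G(u)|^2du\le2\|g-g_m\|^2+2e_\ell.$$
Since $4e_\ell\le p(\ell)+4R$, it follows that $e_\ell\le\|g-g_m\|^2+p(m)/2+2R$. We conclude by $\|\hat g_\ell-g\|^2=\|g-g_\ell\|^2+e_\ell\le\|g-g_m\|^2+e_\ell$. $\Box$

\subsection{Proof of Proposition \ref{denom}.}
Call a frequency $u\in I_{m_n}$ {\em good} if
\begin{equation}\label{good}
|\hat\psi(u)-\psi(u)|\le\frac{|\psi(u)|}2,\qquad|\hat\psi(u)|>\frac{\kappa_\psi}{\sqrt n},\qquad\hat\sigma^2\ge\frac{\sigma^2}2.
\end{equation}
Let $B$ be the random set of the other frequencies in $I_{m_n}$, and $|B|$ its Lebesgue measure. At a good frequency, $\tilde\psi=\hat\psi$ and $|\psi|/2\le|\hat\psi|\le3|\psi|/2$. Moreover,
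$$\hat G-g^*=\frac{\hat\theta/\Delta-g^*\hat\psi}{\hat\psi}=\frac\psi{\hat\psi}\,\bar X.$$
Thus, at a good frequency,
\begin{equation}\label{point}
|\hat G-g^*|^2\le4|\bar X|^2,\qquad\frac29\,\frac{\sigma^2}{|\psi|^2}\le\frac{\hat\sigma^2}{|\tilde\psi|^2}\le\frac{4\hat\sigma^2}{|\psi|^2}.
\end{equation}
At every frequency of $I_{m_n}$, we have $|\tilde\psi|^{-2}\le Kn$, $|\psi|^{-2}\le Kn$, $|\hat\theta/\Delta|^2\le\hat\sigma^2$ and $|g^*|\le\|g\|_1$. As $\hat\sigma^2\ge1$, each of $|\hat G-g^*|^2$, $\sigma^2/|\psi|^2$ and $\hat\sigma^2/|\tilde\psi|^2$ is at most $Kn\hat\sigma^2$. Integrate these bounds over $I_k\cap B$, and (\ref{point}) over $I_k\setminus B$. This gives (\ref{err}) and (\ref{penbound}) with $\rho=Kn\hat\sigma^2|B|$.

It remains to bound $\E\rho$. Hoeffding's (1963) inequality states that the mean of $n$ i.i.d. variables with values in $[-1,1]$ differs from its expectation by more than $x$ with probability at most $2e^{-nx^2/2}$. Applying it to real and imaginary parts, we see that the first condition in (\ref{good}) fails with probability at most $4e^{-n|\psi(u)|^2/16}$. By (\ref{weights}), $n|\psi(u)|^2\ge n^\varepsilon/K$. In particular, for $n\ge K$, the first condition implies the second. For the third, let $\xi=1+Z^2/\Delta^2$ and $s=\sigma^2/(2\E\xi^2)$. Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$,
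$$\PP(\hat\sigma^2<\sigma^2/2)\le\big(e^{s\sigma^2/2}\,\E e^{-s\xi}\big)^n\le\exp\Big(-\frac{n\sigma^4}{8\E\xi^2}\Big).$$
Enlarging $K$ to cover small $n$, we get $\PP(u\in B)\le Ke^{-n^\varepsilon/K}$ for all $n$ and all $u\in I_{m_n}$. By the Fubini theorem and the Schwarz inequality,
$$\E\rho\le Kn\,(\E\hat\sigma^4)^{1/2}\int_{I_{m_n}}\PP(u\in B)^{1/2}du\le Kn^2e^{-n^\varepsilon/K}\le\frac Kn.\qquad\Box$$

\subsection{Proof of Proposition \ref{conc}.}
Fix $k\in\M$. We view $X=X_1$, with $Z=Z_1$, as an element of the real Hilbert space $\LL^2(I_k,\mathbb{C})$, with scalar product $\langle f,h\rangle_k=\mathrm{Re}\int_{I_k}f\bar h$. We first bound the norm of $X$, and then show that its variance in any single direction is much smaller.

By (\ref{weights}),
\begin{equation}\label{small}
\|g^*/\psi\|_k^2\le2\pi\|g\|^2w_k\le K\Phi(k)/k.
\end{equation}
Hence $\|X\|_k\le\Phi(k)^{1/2}(|Z|/\Delta+Kk^{-1/2})$ and, by the Schwarz inequality in $\R^2$,
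\begin{equation}\label{norm}
\|X\|_k^2\le\Big(1+\frac Kk\Big)\Big(1+\frac{Z^2}{\Delta^2}\Big)\Phi(k).
\end{equation}

Now let $\|h\|_k\le1$ and $F(z)=\int_{I_k}e^{iuz}\,\overline{h(u)}/\psi(u)\,du$. Then
$$\|F\|_\infty^2\le\Phi(k),\qquad\|F\|^2\le2\pi w_k\le K\Phi(k)/k.$$
Let $q(z)=\Delta\E g(z-Z)$, so that $\|q\|\le\Delta\|g\|$. By (\ref{basic}), the finite signed measures $z\,\PP(Z\in dz)$ and $q(z)dz$ have the same Fourier transform, so they are equal. Consequently,
$$\E\big(|Z|\,|F(Z)|^2\big)=\int|q|\,|F|^2\le\|q\|\,\|F\|\,\|F\|_\infty\le K\Phi(k)k^{-1/2}.$$
Since also $\E(|Z|^3|F(Z)|^2)\le K\Phi(k)$, the Schwarz inequality gives $\E|ZF(Z)|^2\le K\Phi(k)k^{-1/4}$. Finally $|\langle h,X\rangle_k|\le|ZF(Z)|/\Delta+\|g^*/\psi\|_k$, so that, by (\ref{small}),
\begin{equation}\label{weak}
\sup_{\|h\|_k\le1}\E\langle h,X\rangle_k^2\le K\Phi(k)k^{-1/4}.
\end{equation}

Let $W_k=\|\bar X\|_k^2/(4V(k))$. For $t\ge1$, we apply Lemma \ref{hilbert} of the Appendix with
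$$Y_j=\frac{X_j}{\sqrt{4nt\sigma^2\Phi(k)}},\qquad\lambda=(k^\varepsilon t)^{1/8},$$
for which $\|Y_1+\dots+Y_n\|_k^2=W_k/t$. By (\ref{norm}), (\ref{weak}) and $\lambda\le k^{1/8}t$,
$$n\E\|Y_1\|_k^2\le\frac14\Big(1+\frac Kk\Big),\qquad\lambda n\sup_{\|h\|_k\le1}\E\langle h,Y_1\rangle_k^2\le Kk^{-1/8}.$$
So the assumptions of the lemma hold for all $t\ge1$ as soon as $k\ge k_0$, where $k_0$ is a constant of the same kind as $K$. By (\ref{norm}) again, $\E\|Y_1\|_k^8\le K(nt)^{-4}$. The lemma and Markov's inequality then give, for $k\ge k_0$,
$$\PP(W_k>t)\le e^{-\lambda/4}+Kn\lambda^8(nt)^{-4}\le K\big(k^{-2b-3}+k^\varepsilon n^{-3}\big)t^{-3}.$$
In the last step we used $e^{-\lambda/4}\le K\lambda^{-8r}$, with $r=(2b+3)/\varepsilon\ge3$. Integrating over $t\ge1$, we obtain
\begin{equation}\label{tail}
\E(W_k-1)_+\le K\big(k^{-2b-3}+k^\varepsilon n^{-3}\big).
\end{equation}
This also holds for $k<k_0$, because $\E W_k=\E\|X\|_k^2/(4\sigma^2\Phi(k))\le K$. Now multiply (\ref{tail}) by $4V(k)\le Kk^{2b+1}/n$ and sum over $k$:
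$$\sum_{k\in\M}\E\big(\|\bar X\|_k^2-4V(k)\big)_+\le\frac Kn\Big(\sum_{k\ge1}k^{-2}+\frac{m_n^{2b}\,m_n^{2+\varepsilon}}{n^3}\Big).$$
By (H7), the last fraction is at most $C_0$. $\Box$

\begin{rmk}
The term $1$ in $\sigma^2$ and $\hat\sigma^2$ serves only as a positive lower bound, and the proofs remain valid if it is replaced by $1/\Delta$. Then $\pen=\kappa_0V$. If $\kappa_0\ge32/\pi$, Proposition \ref{select} with $p=\pen$, inequality (\ref{err}) and Proposition \ref{conc} bound the risk for the theoretical penalty by $\min_m(2\|g-g_m\|^2+\frac52\pen(m))+K/n$. For fixed $\Delta$, this recovers Theorem 4.1 of CGC as well.
\end{rmk}

\section{Appendix}

\begin{lem}\label{hilbert}
Let $Y,Y_1,\dots,Y_n$ be i.i.d. centered variables in a real separable Hilbert space, and let $\lambda\ge1$. Assume that
$$n\E\|Y\|^2\le\frac13,\qquad\lambda n\sup_{\|h\|\le1}\E\langle h,Y\rangle^2\le\frac1{32}.$$
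Then
$$\PP\big(\|Y_1+\dots+Y_n\|>1\big)\le e^{-\lambda/4}+n\,\PP\Big(\|Y\|>\frac1{4\lambda}\Big).$$
\end{lem}

\noindent {\bf Proof.} Let $f(h)=\exp(\lambda\min(\|h\|^2,1))$ and $A=\{\|Y\|\le1/(4\lambda)\}$. We claim that, for every $h$,
\begin{equation}\label{step}
\E\big(f(h+Y)\ind_A\big)\le\Big(1+\frac{3\lambda}{4n}\Big)f(h).
\end{equation}
If $\|h\|>1$, this holds because $f(h)=\max f$. If $\|h\|\le1$, then $f(h+Y)\le f(h)e^{x+y}$, where $x=2\lambda\langle h,Y\rangle$ and $y=\lambda\|Y\|^2$. On $A$, we have $|x|\le1/2$ and $0\le y\le1/4$. Since $e^s\le1+s+s^2$ for $|s|\le1$,
$$e^{x+y}\ind_A\le1+x+2x^2+\frac32\,y$$
on $A$. The inequality also holds outside $A$, since its right-hand side is always positive. As $\E x=0$, $2\E x^2\le\lambda/(4n)$ and $\frac32\E y\le\lambda/(2n)$, claim (\ref{step}) follows.

Let $\Omega=\{\max_j\|Y_j\|\le1/(4\lambda)\}$. Integrating out $Y_n,\dots,Y_1$ in turn by (\ref{step}), we get
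$$e^\lambda\,\PP\big(\{\|Y_1+\dots+Y_n\|>1\}\cap\Omega\big)\le\E\big(f(Y_1+\dots+Y_n)\ind_\Omega\big)\le e^{3\lambda/4}.$$
A union bound for $\PP(\Omega^c)$ completes the proof. $\Box$

\end{document}
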